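# Global approximate stabilization and controllability of a quantum particle in a decaying potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $i\partial_t\Psi=(-\Delta+V-u(t)\mu)\Psi$ on $\mathbb R^N$ with decaying $V,\mu$ and one scalar control. Mirrahimi proved approximate stabilization of a bound state for initial data in the span of the bound states, under dispersive, non-resonance and coupling assumptions. For positive, locally Lipschitz $\mu$ we remove these assumptions. From every initial state, including scattering states, a feedback brings the population of a simple bound state within $\varepsilon$ of the largest value allowed by symmetry. The system is approximately controllable on the whole unit sphere of $L^2$ if and only if $-\Delta+V$ and $\mu$ have no nontrivial common invariant subspace. For arbitrary bounded $\mu$, we show that Mirrahimi's explicit feedback needs no decay or dispersive assumption. We also prove that, for short-range potentials, global stabilization is impossible with bounded controls or with $\varepsilon=0$.

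## 1. Introduction

Let $H=-\Delta+V$ on $L^2=L^2(\mathbb R^N)$, $N\ge1$, and let $\mathbb S$ be the unit sphere. Consider

$$i\partial_t\Psi=(H-u(t)\mu)\Psi,\qquad \Psi(0)=\psi_0\in\mathbb S, \tag{1}$$

with $\mu$ bounded and real. Solutions are mild solutions. Inner products are antilinear in the first slot. For a normalized eigenfunction $\phi$ of $H$, put $F(\psi)=|\langle\phi,\psi\rangle|^2$.

### Previous results

Mirrahimi [M, Theorem 1] constructs, for each $\varepsilon>0$, a feedback with $\liminf_{t\to\infty} F(\Psi(t))>1-\varepsilon$. He assumes decay and zero-energy conditions on $V$ that give $L^1\to L^\infty$ dispersive estimates, and $\mu\in L^p\cap L^\infty$ for some $2\le p<\infty$. Writing $\phi_0=\phi,\dots,\phi_M$ for the bound states, he also assumes:

- **(A1)** $\psi_0$ lies in their span;
- **(A2)** $F(\psi_0)>0$;
- **(A3)** all transition frequencies are distinct;
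- **(A4)** $\langle\phi_j,\mu\phi_k\rangle\ne0$ for all $j\neq k$.

Averaging methods later gave open-loop transfers between bound states under non-resonance conditions [C1, C2].

Global approximate controllability is known in two other settings. For drifts with discrete spectrum, one control suffices under generic conditions [CMSB, N, MS, BCCS]. For drifts with continuous spectrum, Beauchard and Pozzoli [BP1, BP2] obtain it, even in small time; [P] adds magnetic fields. On $\mathbb R^N$ these last results use at least two controls, including an unbounded control potential $|x|^2$ or $x_j$. I know of no earlier global result for a decaying potential and a single bounded control potential.

### New results

Fix a finite $q\ge1$ with $q>N/2$. Call a real function *decaying* if, for every $\delta>0$, it is the sum of an $L^q$ function and a function bounded by $\delta$. This includes all $V$ and $\mu$ in [M], and the Coulomb potential in $\mathbb R^3$.

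Decaying functions are relatively form compact with respect to $-\Delta$. Thus, for decaying $V$, the operator $H$ is defined by a closed semibounded form $h$ on the Sobolev space $H^1$, and its essential spectrum is $[0,\infty)$. Our main hypothesis is:

> **(P)** $V$ and $\mu$ are decaying, and $\mu$ is bounded, locally Lipschitz and everywhere positive.

A closed subspace is *invariant* if its orthogonal projection commutes with $\mu$ and all $e^{itH}$. A nonzero invariant subspace is *minimal* if it contains no smaller nonzero one. The pair $(H,\mu)$ is *irreducible* if $L^2$ is minimal.

Put $H_\sigma=H-\sigma\mu$. Let $\mathcal R$ be the set of finite products of the operators $e^{-itH_\sigma}$, with $t\ge0$ and $\sigma\in\mathbb Z$. These are the propagators of (1) for integer-valued step controls.

**Theorem 1 (controllability).** *Assume (P), and let $\mathcal K$ be a minimal invariant subspace. Then $\mathcal R|_{\mathcal K}$ is strongly dense in the unitary group of $\mathcal K$. In particular, (1) is approximately controllable on $\mathbb S$ if and only if $(H,\mu)$ is irreducible.*

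Irreducibility is always necessary. In general it only makes the linear span of a reachable set dense (compare [AA]). For example, the harmonic oscillator with $\mu=x$ is irreducible but not approximately controllable [MR].

Let $\Pi$ be the projection onto the smallest invariant subspace containing $\phi$. Every solution of (1) satisfies

$$F(\Psi(t))\le\|\Pi\Psi(t)\|^2=\|\Pi\psi_0\|^2 .$$

The next theorem shows that this bound is the only obstruction.

**Theorem 2 (global stabilization).** *Assume (P). Suppose that the eigenvalue of $\phi$ is simple, or that $(H,\mu)$ is irreducible. Let $\varepsilon>0$.*

*(a) There is a time-independent Borel feedback $k:\mathbb S\to\mathbb Z$ with the following property. For every $\psi_0\in\mathbb S$, equation (1) with $u=k(\Psi)$ has exactly one solution whose control is right-continuous. This control switches finitely many times and then vanishes, and*

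$$\lim_{t\to\infty}F(\Psi(t))>\|\Pi\psi_0\|^2-\varepsilon. \tag{2}$$

*(b) There is a feedback $u(t,\psi)$, smooth in $\psi$ and piecewise constant in $t$, for which the closed loop is globally well posed and (2) holds on an open dense set of initial states.*

*In the irreducible case, the right side of (2) is $1-\varepsilon$.*

Under (A3) and (A4), every bound state lies in $\operatorname{Ran}\Pi$, since $\phi_j$ is proportional to a spectral component of $\mu\phi_0$. The right side of (2) is then $1-\varepsilon$ for all the data allowed in [M].

Irreducibility can be checked without spectral information about $H$. Define a *skew Gaussian* to be $\kappa e^{-p(x-x_0)}$, where $\kappa>0$,

$$p(x)=\sum_{j=1}^N\big(a_j(x_j^+)^2+b_j(x_j^-)^2\big),\qquad x_j^\pm=\max(\pm x_j,0),$$

and the $2N$ numbers $a_j,b_j$ are positive and distinct.

**Proposition 3.** *Assume (P). Each of the following implies irreducibility, whatever $V$ is.*

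*(i) For some $c>0$, the set $\{\mu>c\}$ is nonempty and $\mu$ equals a skew Gaussian on it.*

*(ii) $N=1$, $\mu\in C^1$, $(x-x_0)\mu'(x)<0$ for $x\ne x_0$, and $\mu$ is not symmetric about $x_0$.*

Thus one fixed control potential controls the hydrogen atom, the free particle, and every other decaying potential in $\mathbb R^3$. Moreover, every $\mu$ in (P) is a uniform limit of functions satisfying (i): take the maximum of $\mu$ and a narrow skew Gaussian of height slightly above $\sup\mu$, centred where $\mu$ is nearly maximal.

The next theorem has no sign or regularity condition.

**Theorem 4 (explicit feedback).** *Let $H$ be any self-adjoint operator and $B$ any bounded self-adjoint operator on a Hilbert space. Let $\phi_0,\dots,\phi_M$ be orthonormal eigenvectors of $H$ with eigenvalues $\lambda_j$, and let $P$ project onto their span. Assume, for $1\le j\le M$ and $0\le k\le M$, that:*

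- *the numbers $\omega_j=|\lambda_j-\lambda_0|$ are nonzero and distinct;*
- *$\langle B\phi_j,\phi_0\rangle\neq0$;*
- *$\lambda_k\pm\omega_j$ are not eigenvalues of $H|_{\ker P}$.*

*For $0<\varepsilon<1$ and $c>0$, set*

$$A=(1-\varepsilon)P+\varepsilon|\phi_0\rangle\langle\phi_0|,\qquad u(\psi)=c\operatorname{Im}\langle B\psi,A\psi\rangle .$$

*If $\|\psi_0\|=1$ and $\langle\psi_0,A\psi_0\rangle>1-\varepsilon$, then the unique solution of $i\Psi'=(H-u(\Psi)B)\Psi$, $\Psi(0)=\psi_0$, satisfies*

$$\lim_{t\to\infty}|\langle\phi_0,\Psi(t)\rangle|^2\ge\langle\psi_0,A\psi_0\rangle>1-\varepsilon .$$

This is the quadratic feedback of [M]. In the setting of [M], $H|_{\ker P}$ has no eigenvalues, and (A1)–(A4) imply the other hypotheses. Hence the stabilization theorem of [M] is a special case.

For $u\in L^1_{\rm loc}[0,\infty)$ put $[u]=\sup\{|\int_t^{t'}u|:0\le t\le t'\le t+1\}$, so that $[u]\le\|u\|_\infty$.

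**Theorem 5 (sharpness).** *Let $\mu\in W^{2,\infty}$ be nonzero, and suppose $|V|+|\mu|+|\nabla\mu|+|\Delta\mu|\le C\langle x\rangle^{-1-\delta}$ for some $\delta>0$.*

*(a) For all $M,\eta>0$ there is $\psi_0\in\mathbb S$ such that $\sup_tF(\Psi(t))\le\eta$ for every control with $[u]\le M$. If $\mu$ has compact support, this holds with no restriction on $u$.*

*(b) The set of $\psi_0$ for which some $u\in L^1_{\rm loc}$ gives $F(\Psi(t))\to1$ is meagre in $\mathbb S$.*

So in Theorem 2 one cannot require a bounded feedback, drop the positivity hypothesis altogether, or obtain exact convergence. The obstruction for compactly supported $\mu$ was suggested in [M, §5.1].

The feedbacks of Theorem 2 are not explicit, and no bound on the control time is claimed. Global controllability for sign-changing $\mu$ is not addressed.

### Tools

Besides standard operator theory [RS], we use two published results.

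**Unique continuation** ([JK] for $N\geq3$, [ABG] for $N=2$, ODE uniqueness for $N=1$). If $W\in L^q_{\rm loc}$, an $H^1$ solution of $-\Delta f+Wf=0$ that vanishes on a nonempty open set is zero.

**Algebras of compact operators** [A, §1.4]. If a set of compact operators is closed under adjoints and has trivial common kernel, then its commutant is a direct product of full matrix algebras $M_m(\mathbb C)$ with $m<\infty$.

## 2. Reversing the drift

Assume (P). The continuous spectrum prevents recurrence of $e^{-itH}$, so our first task is to approximate the backward evolution. We use a deep well $-\sigma\mu$, whose bound states nearly fill $L^2$. Mirrahimi [M, §5.1] proposed large coupling as a way to capture part of the continuum. Lemma 6 combines RAGE-type decoupling, used in control in [BCC, C2], with the quantum Zeno product formula [FP].

Let $\mathcal W$ be the closure of $\mathcal R$ in the weak operator topology. It is a semigroup of contractions, because multiplication is separately weakly continuous. The weak and strong topologies agree on the unitary group, so every unitary in $\mathcal W$ is a strong limit of elements of $\mathcal R$.

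Let $E_\sigma$ be the closed span of the eigenvectors of $H_\sigma$, and let $P_\sigma$ be its projection. The space $E_\sigma$ contains the negative spectral subspace of $H_\sigma$. On $E_\sigma$ define the self-adjoint operator

$$K_\sigma=H_\sigma|_{E_\sigma}+\sigma P_\sigma\mu P_\sigma .$$

Its form is the restriction of $h$ to $E_\sigma\cap H^1$.

**Lemma 6.** *For all $s\in\mathbb R$ and $\sigma\in\mathbb Z$, the operators $e^{is\mu}$, $e^{isH_\sigma}P_\sigma$ and $e^{isK_\sigma}P_\sigma$ belong to $\mathcal W$.*

*Proof.* Let $|n|\to\infty$ through integers of the sign of $s$. Then $e^{-i(s/n)H_n}\to e^{is\mu}$ strongly, since the generators converge on the common core $D(H)$.

For the second operator, fix $\delta>0$, finitely many eigenvalues $\lambda_j$ of $H_\sigma$, and finitely many vectors $f_l,g_l\in E_\sigma^\perp$. By almost periodicity, the times $t\ge0$ with $|e^{-it\lambda_j}-e^{is\lambda_j}|<\delta$ for all $j$ have positive lower density. By Wiener's theorem, the times with $|\langle f_l,e^{-itH_\sigma}g_l\rangle|<\delta$ for all $l$ have density one. These two sets meet. The eigenvectors and $E_\sigma^\perp$ span a dense subspace, so $e^{isH_\sigma}P_\sigma\in\mathcal W$.

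In particular $P_\sigma\in\mathcal W$. Hence $\mathcal W$ contains the norm limit

$$\lim_{n\to\infty}(P_\sigma e^{is\mu/n}P_\sigma)^n=e^{isP_\sigma\mu P_\sigma}P_\sigma .$$

Trotter's formula on $E_\sigma$ now gives $e^{isK_\sigma}P_\sigma\in\mathcal W$. ∎

**Lemma 7.** *For every $f\in H^1$, $\operatorname{dist}_{H^1}(f,E_\sigma\cap H^1)\to0$ as $\sigma\to+\infty$. In particular, $P_\sigma\to I$ strongly.*

*Proof.* Choose $C_0\geq0$ with $\Lambda=H+C_0\ge1$, and give $H^{\pm1}$ the norms $\|\Lambda^{\pm1/2}\cdot\|$. It suffices to treat $f\in C_c^\infty$. Since $\mu$ has a positive minimum on $\operatorname{supp}f$, there is $\Phi\in C_c^\infty((-\infty,0))$ with $\Phi(-\mu)f=f$.

Put $\tau=1/\sigma\le1$ and $T=\tau H-\mu=\tau H_\sigma$. Then $\Phi(T)f\in E_\sigma\cap H^1$. We show that $\Phi(T)f\to f$ in $H^1$.

With $m=C_0+\|\mu\|_\infty+1$ we have $T+m\ge\tau\Lambda+1$. Thus $Y=\tau^{1/2}(T+m)^{-1/2}$ has norm at most $1$ from $L^2$ to $H^1$ and from $H^{-1}$ to $L^2$. Its norm on $L^2$ is at most $\tau^{1/2}$. For nonreal $z$ in a bounded set, the factorization $\tau(T-z)^{-1}=Y(T+m)(T-z)^{-1}Y$ gives

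$$\|\tau(T-z)^{-1}\|_{H^{-1}\to H^1}\le \frac C{|\operatorname{Im}z|},\qquad \|\tau(T-z)^{-1}\|_{L^2\to H^1}\le \frac{C\tau^{1/2}}{|\operatorname{Im}z|}.$$

As $L^2$ is dense in $H^{-1}$, it follows that $\tau(T-z)^{-1}\to0$ strongly from $H^{-1}$ to $H^1$ for each such $z$.

Since $\mu$ is locally Lipschitz, $g_z=(-\mu-z)^{-1}f$ satisfies $\|g_z\|_{H^1}\le C|\operatorname{Im}z|^{-2}$. Moreover,

$$(T-z)^{-1}f-g_z=-\tau(T-z)^{-1}Hg_z .$$

This difference tends to zero in $H^1$, and its norm is at most $C|\operatorname{Im}z|^{-3}$.

Take a compactly supported almost analytic extension $\tilde\Phi$ with $\bar\partial\tilde\Phi=O(|\operatorname{Im}z|^3)$. The Helffer–Sjöstrand formula [D, Ch. 2] reads

$$\Phi(T)f-\Phi(-\mu)f=\frac1\pi\int_{\mathbb C}\bar\partial\tilde\Phi(z)\big((T-z)^{-1}f-g_z\big)\,d^2z .$$

Dominated convergence in $H^1$ finishes the proof. ∎

**Proposition 8.** *$e^{isH}\in\mathcal W$ for every $s\in\mathbb R$.*

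*Proof.* Put $R_\sigma=(K_\sigma+C_0)^{-1}P_\sigma$, so that $0\le R_\sigma\le1$. For $g\in L^2$ and $v\in E_\sigma\cap H^1$,

$$(h+C_0)(v,R_\sigma g)=\langle v,g\rangle=(h+C_0)(v,\Lambda^{-1}g).$$

So $R_\sigma g$ is the $H^1$-orthogonal projection of $\Lambda^{-1}g$ onto $E_\sigma\cap H^1$. By Lemma 7, $R_\sigma\to\Lambda^{-1}$ strongly.

Apply the function $r\mapsto re^{is(1/r-C_0)}$, which extends continuously to $[0,1]$. We get

$$e^{isK_\sigma}P_\sigma R_\sigma g\to e^{isH}\Lambda^{-1}g .$$

Since $R_\sigma g\to\Lambda^{-1}g$ and $\Lambda^{-1}$ has dense range, $e^{isK_\sigma}P_\sigma\to e^{isH}$ strongly. Now use Lemma 6. ∎

## 3. Generating the unitary group

**Theorem 9.** *Let $H$ be self-adjoint, bounded below and unbounded on a separable Hilbert space $\mathcal K$. Let $B$ be bounded and self-adjoint, and put $S_k=\mathbf 1_{[k,k+1)}(H)$ for $k\in\mathbb Z$. Assume that $(H,B)$ is irreducible, that each $BS_k$ is compact, and that $\|BS_k\|\to0$ as $k\to\infty$. Then the group generated by $e^{itH}$ and $e^{itB}$, $t\in\mathbb R$, is strongly dense in the unitary group.*

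Lie algebras of strongly closed groups were used in quantum control by Keyl [Ke]. The proof is guided by the classification of irreducible Lie algebras of finite-rank operators [BS], but does not use it.

*Proof.* Let $G$ be the strong closure of the generated group within the unitary group. Let $\mathfrak g$ be the set of bounded skew-adjoint $X$ with $e^{tX}\in G$ for all real $t$. By the product formulas for sums and commutators, $\mathfrak g$ is a real Lie algebra. It is closed under strong limits of bounded sequences and under conjugation by $G$.

Put $\mathfrak L=\mathfrak g+i\mathfrak g$. This complex Lie algebra contains $B$ and is closed under adjoints. Approximation by Riemann sums shows that

$$\int f(t)\,g(t)Xg(t)^*\,dt\in\mathfrak L \tag{3}$$

for $X\in\mathfrak L$, $f\in L^1(\mathbb R)$, and any strongly continuous one-parameter subgroup $g$ of $G$.

**Step 1: $B$ is a strong limit of compact elements of $\mathfrak L$.**

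Take a Schwartz function $f$ with integral $1$ and compactly supported Fourier transform. Set

$$B_n=\int nf(nt)\,e^{itH}Be^{-itH}\,dt\in\mathfrak L .$$

Then $B_n\to B$ strongly. Each block $S_jB_nS_k$ is compact, with norm at most $\|f\|_1\|BS_k\|$. By the spectral theorem, it vanishes when $|j-k|$ exceeds a constant depending on $n$.

For fixed $d$, the sum $\sum_kS_{k+d}B_nS_k$ converges in norm: its terms have orthogonal domains and orthogonal ranges, and their norms tend to zero. Hence $B_n$ is compact.

**Step 2: let $\mathfrak J\ne0$ be a space of compact operators, closed under adjoints and under conjugation by $G$. Then its commutant $\mathcal M$ is $\mathbb CI$.**

The common kernel of $\mathfrak J$ is $G$-invariant, hence zero. So $\mathcal M$ is a product of matrix algebras. Conjugation by $G$ permutes its minimal central projections. These are mutually orthogonal, so by continuity $e^{itH}$ and $e^{itB}$ fix each of them. Irreducibility gives $\mathcal M\cong M_m(\mathbb C)$.

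This algebra is simple and contains the noncompact operator $I$, so it contains no nonzero compact operator. For $X\in\mathfrak g$ and $Y\in\mathcal M$, differentiating $e^{tX}Ye^{-tX}$ gives $[X,Y]\in\mathcal M$. Thus $[B_n,Y]$ is a compact element of $\mathcal M$, and is zero. Consequently $B$ commutes with $\mathcal M$.

Conjugation by $e^{itH}$ is a continuous one-parameter group of $*$-automorphisms of $M_m(\mathbb C)$. It is generated by a Hermitian matrix, and so fixes a minimal projection. That projection commutes with $H$ and $B$, so it is $I$. Hence $m=1$.

**Step 3: the Lie algebra $\mathfrak F$ of finite-rank elements of $\mathfrak L$ has commutant $\mathbb CI$.**

Irreducibility forces $B\ne0$. By Steps 1 and 2, the compact elements of $\mathfrak L$ have scalar commutant. So two self-adjoint ones, $X$ and $Y$, do not commute.

Let $Q_\lambda$ be the eigenprojections of $X$. There are eigenvalues $\alpha\ne\beta$ with $Q_\alpha YQ_\beta\neq0$. Put $\omega=\alpha-\beta$. By the mean ergodic theorem,

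$$\frac1T\int_0^Te^{-i\omega t}e^{itX}Ye^{-itX}dt\longrightarrow\sum_\lambda Q_{\lambda+\omega}YQ_\lambda$$

strongly, together with the adjoints. The limit is nonzero and lies in $\mathfrak L$ by (3). Since $X$ is compact and $\omega\ne0$, only finitely many terms are nonzero, and each has finite rank. Thus $\mathfrak F\ne0$, and Step 2 applies.

Write $\mathfrak f=\mathfrak F\cap\mathfrak g$, so that $\mathfrak F=\mathfrak f+i\mathfrak f$.

**Step 4: no nonzero bounded antilinear operator commutes with $\mathfrak f$.**

Suppose $J$ does. Then $J^*J$ and $JJ^*$ are scalars by Step 3, so we may take $J$ antiunitary. The linear operator $e^{itH}Je^{-itH}J^{-1}$ commutes with $\mathfrak f$, so it is a scalar $c(t)$.

With $H'=JHJ^{-1}$, this says $e^{itH'}=c(t)e^{-itH}$. Hence $c(t)=e^{i\kappa t}$ and $H'=\kappa-H$ for some real $\kappa$. This is impossible, because $H'$ is bounded below and $\kappa-H$ is not.

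**Step 5: there are a rank-one projection $p=|x\rangle\langle x|$ and a finite-rank projection $Q\ge p$ such that**

$$Z\in\mathfrak F,\quad QZQ=0\quad\Longrightarrow\quad pZ\in\mathfrak F. \tag{4}$$

Fix an antiunitary involution $\mathcal C$ and write $\bar X=\mathcal CX\mathcal C$. Let $\mathcal A$ be the complex associative algebra generated by the operators $X\oplus\bar X$, $X\in\mathfrak f$, on $\mathcal K\oplus\mathcal K$, with no identity adjoined. It is closed under adjoints and has trivial common kernel.

An operator commuting with $\mathcal A$ has scalar diagonal blocks by Step 3. Its off-diagonal blocks, composed with $\mathcal C$, vanish by Step 4. By the bicommutant theorem, $\mathcal A$ is strongly dense in $\mathcal B(\mathcal K)\oplus\mathcal B(\mathcal K)$.

The range projection $e$ of a nonzero generator is a polynomial in that generator without constant term, so $e\in\mathcal A$. The space $e\mathcal Ae$ is finite dimensional, hence equals $e(\mathcal B(\mathcal K)\oplus\mathcal B(\mathcal K))e$. Therefore $p\oplus0\in\mathcal A$ for some rank-one projection $p$.

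Thus there are $X_1,\dots,X_n\in\mathfrak f$ and finitely many coefficients $c_w$, indexed by nonempty words $w=(i_1,\dots,i_r)$, such that

$$\sum_wc_wX_{i_1}\cdots X_{i_r}=p,\qquad \sum_wc_w(-1)^rX_{i_r}\cdots X_{i_1}=0. \tag{5}$$

The second identity comes from the second block by applying the linear anti-automorphism $T\mapsto \mathcal CT^*\mathcal C$, which sends $\bar X_i$ to $-X_i$.

Let $Q$ project onto the sum of the ranges of the $X_i$. If $QZQ=0$, then $X_iZX_j=0$ for all $i,j$. Hence

$$[X_{i_1},[\dots,[X_{i_r},Z]\dots]]=X_{i_1}\cdots X_{i_r}Z+(-1)^rZX_{i_r}\cdots X_{i_1}.$$

Multiplying by $c_w$, summing and using (5) proves (4).

**Step 6: $p\in\mathfrak L$.**

First we show that $\mathfrak Fx$ is infinite dimensional. Otherwise the subalgebra $\{Z\in\mathfrak F:Zx=0\}$ has a complement spanned by finitely many $Y_1,\dots,Y_d$. By the Poincaré–Birkhoff–Witt theorem, any product of elements of $\mathfrak F$ applied to $x$ is a linear combination of the vectors $Y_1^{k_1}\cdots Y_d^{k_d}x$. These lie in $\mathbb Cx+\sum_j\operatorname{Ran}Y_j$. So $x$ generates a finite-dimensional $\mathfrak F$-invariant subspace, contradicting Step 3.

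The space $\mathfrak F_0=\{Z\in\mathfrak F:QZQ=0\}$ has finite codimension in $\mathfrak F$ and is closed under adjoints. So $\mathfrak F_0x$ contains an infinite orthonormal sequence $y_n$, and (4) gives $|x\rangle\langle y_n|\in\mathfrak F$. Then

$$\big[\,|x\rangle\langle y_n|,\ |y_n\rangle\langle x|\,\big]=p-|y_n\rangle\langle y_n|\longrightarrow p$$

strongly, so $p\in\mathfrak L$.

**Step 7: conclusion.**

For $Z\in\mathfrak L$ we have

$$Zp=\tfrac12\big([p,[p,Z]]-[p,Z]\big)+\langle x,Zx\rangle p\in\mathfrak L .$$

The closed subspace $\mathcal D=\{y:|y\rangle\langle x|\in\mathfrak L\}$ contains $x$. It is $\mathfrak L$-invariant, because

$$|Zy\rangle\langle x|=\big[Z,|y\rangle\langle x|\big]p+\langle x,Zx\rangle\,|y\rangle\langle x| .$$

By Step 3, $\mathcal D=\mathcal K$. Now

$$|y\rangle\langle y'|=\big[\,|y\rangle\langle x|,\ |x\rangle\langle y'|\,\big]+\langle y',y\rangle p\in\mathfrak L$$

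for all $y,y'$. So $\mathfrak g$ contains every finite-rank skew-adjoint operator and, by strong limits, every bounded one. Every unitary is the exponential of such an operator. ∎

## 4. Proof of Theorem 1

We check the hypotheses of Theorem 9 under (P). The resolvent argument in the next lemma follows Kato [Ka].

**Lemma 10.** *Each $\mu S_k$ is compact, and $\|\mu S_k\|\to0$ as $k\to\infty$.*

*Proof.* Compactness holds because $S_k:L^2\to H^1$ is bounded and $\mu:H^1\to L^2$ is compact.

Put $R_0=(-\Delta-k-i)^{-1}$ and $R=(H-k-i)^{-1}$. Hölder's inequality and the dispersive estimate for the free Laplacian give

$$\|ae^{it\Delta}b\|\le Ct^{-N/(2q)}\|a\|_{2q}\|b\|_{2q},\qquad t>0 .$$

For real $a\in L^{2q}$, the map $t\mapsto ae^{it\Delta}a$ is norm continuous on $(0,\infty)$. This follows from the explicit kernel when $a$ is bounded with compact support, and by approximation in general. Since $N<2q$, the integral

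$$aR_0a=i\int_0^\infty e^{(ik-1)t}\,ae^{it\Delta}a\,dt$$

is a Bochner integral in operator norm. The Riemann–Lebesgue lemma gives $\|aR_0a\|\to0$. As $R_0R_0^*=R_0^*R_0=\operatorname{Im}R_0$, also $\|aR_0\|=\|R_0a\|\to0$.

Because $\|R_0\|\le1$, these limits persist if $a$ is an $L^{2q}$ function up to an arbitrarily small bounded remainder. They therefore hold for $a=(|V|+\mu)^{1/2}$.

Write $V=aba$ with $|b|\le1$. The resolvent identity gives $aR=aR_0-(aR_0a)\,b\,(aR)$, so $\|aR\|\to0$. Finally,

$$\|\mu S_k\|\le\sqrt2\,\|\mu R\|\le\sqrt2\,\|\mu\|_\infty^{1/2}\|aR\|\to0. \qquad ∎$$

**Lemma 11.** *$H$ is unbounded on every nonzero invariant subspace $\mathcal K$.*

*Proof.* Suppose not. Then $\mathcal K\subset H^1$, and $\mu|_{\mathcal K}$ is compact, positive and injective. So $\mathcal K$ is an orthogonal sum of finite-dimensional eigenspaces of $\mu|_{\mathcal K}$, with eigenvalues $c>0$.

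An eigenvector with eigenvalue $c$ vanishes almost everywhere on $\{\mu\ne c\}$, and so does its gradient. Hence $h(f,g)=0$ for eigenvectors with different eigenvalues, and $H$ preserves each eigenspace. Thus $H$ has an eigenfunction vanishing on the nonempty open set $\{\mu\ne c\}$. This contradicts unique continuation. ∎

By Lemma 6 and Proposition 8, every element of the group generated by $e^{itH}$ and $e^{it\mu}$ is a strong limit of elements of $\mathcal R$. By Lemmas 10 and 11, Theorem 9 applies to the restrictions of $H$ and $\mu$ to any minimal $\mathcal K$. This proves the density statement, and hence controllability in the irreducible case.

Conversely, a solution starting in a proper invariant subspace stays there, so approximate controllability implies irreducibility. ∎

## 5. Proof of Theorem 2

The space $\operatorname{Ran}\Pi$ is minimal. This is clear in the irreducible case. If the eigenvalue of $\phi$ is simple and $Q\le\Pi$ projects onto an invariant subspace, then $Q\phi$ is $\phi$ or $0$. Accordingly $Q=\Pi$ or $Q=0$.

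Put $D(\psi)=\|\Pi\psi\|^2-F(\psi)$. This quantity is conserved when $u=0$. Applying Theorem 1 to $\Pi\psi$ gives

$$\inf_{U\in\mathcal R}D(U\psi)=0\qquad\text{for every }\psi\in\mathbb S. \tag{6}$$

**(a)** We use backward reachable sets, as in finite-dimensional feedback synthesis [S]. Let $(\sigma_n)_{n\ge1}$ list every integer infinitely often. Define

$$C_0=\{\psi\in\mathbb S:D(\psi)\le\varepsilon/2\},\qquad C_n=\bigcup_{0\le t\le1}e^{itH_{\sigma_n}}C_{n-1}.$$

These sets increase, and they are closed because $[0,1]$ is compact. Every element of $\mathcal R$ is a product of factors of duration at most $1$, and every finite list of integers is a subsequence of $(\sigma_n)$. So (6) gives $\bigcup_nC_n=\mathbb S$.

Set $k=0$ on $C_0$ and $k=\sigma_n$ on $C_n\setminus C_{n-1}$.

If $\psi\in C_n\setminus C_{n-1}$, the curve $e^{-itH_{\sigma_n}}\psi$ first meets $C_{n-1}$ at a time in $(0,1]$. Until then it lies in $C_n\setminus C_{n-1}$, so it solves the closed-loop equation. After at most $n$ such arcs we reach $C_0$, which the free flow preserves. This gives a solution with the stated properties.

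For uniqueness, suppose two solutions with right-continuous controls agree on $[0,t]$. Both controls are integer valued, so both equal $k(\Psi(t))$ on some interval $[t,t+\delta)$. The solutions agree there too. By continuity they agree for all time.

**(b)** Fix a dense sequence $(\psi^n)$ in $\mathbb S$ and numbers $0<\varepsilon_1<\varepsilon_2<\dots<\varepsilon$. Choose smooth $\chi_n$ with $\chi_n=0$ on $(-\infty,\varepsilon_{2n-1}]$ and $\chi_n=1$ on $[\varepsilon_{2n},\infty)$. We construct times $0=T_0<T_1<\cdots$ and a piecewise constant function $v$, and set

$$u(t,\psi)=v(t)\,\chi_n(D(\psi)),\qquad T_{n-1}\le t<T_n .$$

Suppose the feedback is defined up to $T_{n-1}$. Let $\xi$ be the state at that time of the solution starting from $\psi^n$. If $D(\xi)>\varepsilon_{2n}$, use (6) to choose $v$ steering $\xi$ in open loop until $D$ first equals $\varepsilon_{2n}$. Along this arc $\chi_n=1$, so it is also a closed-loop arc. If $D(\xi)\le\varepsilon_{2n}$, omit this arc. Then set $v=0$ for one unit of time, ending at $T_n$.

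The feedback is smooth in $\psi$ and the norm is conserved, so the closed loop is globally well posed. The set

$$\mathcal O=\bigcup_n\{\psi_0:D(\Psi(T_n))<\varepsilon_{2n+1}\}$$

is open and contains every $\psi^n$. If $D(\Psi(T_n))<\varepsilon_{2n+1}$, the free evolution solves the closed-loop equation after $T_n$. So (2) holds on $\mathcal O$. ∎

## 6. Proof of Proposition 3

Let $Q$ project onto an invariant subspace. It commutes with bounded Borel functions of $\mu$. It also preserves $H^1$ and satisfies $h(Q\psi,\xi)=h(\psi,Q\xi)$.

For real bounded Lipschitz $f,g$ we have the double commutator identity, familiar from saturation arguments [DN]:

$$h(fg\psi,\xi)+h(\psi,fg\xi)-h(f\psi,g\xi)-h(g\psi,f\xi)=-2\langle\psi,(\nabla f\cdot\nabla g)\xi\rangle .$$

So if $Q$ commutes with $f$ and $g$, it commutes with $\nabla f\cdot\nabla g$.

We claim that, for some nonempty open set $\Omega$, $Q$ commutes with $\mathbf 1_\Omega$ and, on $L^2(\Omega)$, with finitely many bounded continuous functions that separate the points of $\Omega$.

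*Case (i).* Translate so that $x_0=0$, and let $\Omega=\{\mu>c\}$. Put

$$p_k=\sum_j\big(a_j^k(x_j^+)^2+b_j^k(x_j^-)^2\big),\qquad\text{so that}\qquad\nabla p_1\cdot\nabla p_k=4p_{k+1}.$$

We show by induction on $k$ that $Q$ commutes with $\chi(\mu)p_k$ for all real $\chi\in C_c^\infty((c,\infty))$. For $k=1$ this is a function of $\mu$. For the inductive step, choose $\tilde\chi$ in the same class, equal to $1$ near $\operatorname{supp}\chi$, and use

$$\chi(\mu)\,\nabla(\tilde\chi(\mu)p_1)\cdot\nabla(\tilde\chi(\mu)p_k)=4\chi(\mu)p_{k+1}.$$

Let $\chi\uparrow\mathbf 1_{(c,\infty)}$ and invert a Vandermonde matrix. We find that $Q$ commutes with each $\mathbf 1_\Omega(x_j^\pm)^2$, and these functions separate points.

*Case (ii).* Let $x_\pm(s)$ be the two inverse branches of $\mu$. If $|\mu'(x_+(s))|=|\mu'(x_-(s))|$ for all $s$, then $x_++x_-$ is constant and $\mu$ is symmetric. So the two values differ on an open interval $J$ with closure in $(0,\max\mu)$. The functions $\mu$ and $(\mu')^2$ separate the points of $\Omega=\mu^{-1}(J)$. Taking $f=g=\chi(\mu)$, with $\chi\in C_c^\infty((0,\infty))$ and $\chi(s)=s$ on $J$, proves the claim.

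In both cases, the separating functions generate the maximal abelian algebra $L^\infty(\Omega)$. So $Q$ acts on $L^2(\Omega)$ by an indicator function. This function lies in $H^1_{\rm loc}(\Omega)$, since $Q$ preserves $H^1$, and is therefore locally constant.

Replacing $Q$ by $I-Q$ if necessary, all functions in $\operatorname{Ran}Q$ vanish on a fixed ball. By unique continuation, $\operatorname{Ran}Q$ contains no eigenfunction of any $H_\sigma$. As $Q$ commutes with $H_\sigma$, this gives $QP_\sigma=0$. By Lemma 7, $Q=0$. ∎

## 7. Proof of Theorem 4

We use a weak LaSalle argument, as Beauchard and Nersesyan [BN] did on bounded domains. The mean ergodic theorem replaces the dispersive estimates.

The feedback is Lipschitz on bounded sets and the norm is conserved, so there is a unique global solution. Put $L(\psi)=\langle\psi,A\psi\rangle$. Since $A$ commutes with $e^{itH}$, differentiation in the interaction picture gives

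$$\frac d{dt}L(\Psi)=\frac2c\,u(\Psi)^2 .$$

So $L(\Psi(t))$ increases to a limit $\ell\ge L(\psi_0)$, and $u(\Psi)\in L^2(0,\infty)$.

Suppose $t_n\to\infty$ and $\Psi(t_n)\rightharpoonup\xi$. For $s\geq0$, Duhamel's formula gives

$$\|\Psi(t_n+s)-e^{-isH}\Psi(t_n)\|\le\|B\|\sqrt s\,\|u(\Psi)\|_{L^2(t_n,\infty)}\to0 .$$

Since $A$ has finite rank, $L$ and $u$ are weakly sequentially continuous. Thus $L(\xi)=\ell$. Also $u(e^{-isH}\xi)=0$ for all $s\ge0$, by Fatou's lemma and continuity in $s$.

Write $\xi=\sum_k\xi_k\phi_k+\zeta$ with $P\zeta=0$. Put $a_0=1$ and $a_k=1-\varepsilon$ for $k\ge1$. Since $\langle BP\psi,P\psi\rangle$ is real, the last identity becomes

$$\varepsilon\operatorname{Im}\sum_{j=1}^M\bar\xi_j\xi_0\langle B\phi_j,\phi_0\rangle e^{i(\lambda_j-\lambda_0)s}+\operatorname{Im}\sum_{k=0}^Ma_k\xi_ke^{-i\lambda_ks}\langle e^{-isH}\zeta,B\phi_k\rangle=0 .$$

Fix $j\ge1$, multiply by $e^{-i(\lambda_j-\lambda_0)s}$, average over $[0,T]$, and let $T\to\infty$. By the mean ergodic theorem, the second sum contributes only through the projections of $\zeta$ onto $\ker(H-\lambda_k\mp\omega_j)$. These vanish by hypothesis. Since the $\omega_j$ are nonzero and distinct, we obtain $\bar\xi_j\xi_0\langle B\phi_j,\phi_0\rangle=0$.

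If $\xi_0=0$, then $L(\xi)\le1-\varepsilon<\ell$, a contradiction. So $\xi_j=0$ for $j\ge1$, and $|\xi_0|^2=L(\xi)=\ell$. This holds for every weak limit point, so $|\langle\phi_0,\Psi(t)\rangle|^2\to\ell$. ∎

## 8. Proof of Theorem 5

We use Cook's method after a gauge transformation. If $w$ is continuous in $H^2$ and absolutely continuous in $L^2$, then

$$\frac d{dt}\langle w,\Psi\rangle=\langle w'+i(H-u\mu)w,\Psi\rangle . \tag{7}$$

Fix a unit vector $f$ with $\hat f\in C_c^\infty(\mathbb R^N\setminus\{0\})$, and put $f_t=e^{it\Delta}f$. Then $f_t\rightharpoonup0$. Non-stationary phase in a region $|x|\le ct$ gives

$$\|\langle x\rangle^{-1-\delta}f_t\|+\|\langle x\rangle^{-1-\delta}\nabla f_t\|\le Ct^{-1-\delta},\qquad t\ge1. \tag{8}$$

Suppose $[u]\le M$ and $s\ge1$. On $[n,n+1]$ put $\theta(t)=\int_n^tu$ and $w=e^{i\theta\mu}f_{s+t}$. Then

$$w'+i(H-u\mu)w=ie^{i\theta\mu}\big(V+\theta^2|\nabla\mu|^2-i\theta\Delta\mu-2i\theta\nabla\mu\cdot\nabla\big)f_{s+t}.$$

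By (8), both this vector and $w-f_{s+t}$ have norm at most $C_M(s+n)^{-1-\delta}$. Integrating (7) and summing over $n$ gives

$$\big|\langle f_{s+t},\Psi(t)\rangle-\langle f_s,\psi_0\rangle\big|\le C_Ms^{-\delta}\qquad(t\ge0,\ s\ge1). \tag{9}$$

If $\mu$ has compact support, use instead $w=(1-\chi)f_{s+t}$, with $\chi\in C_c^\infty$ equal to $1$ on $\operatorname{supp}\mu$. Then $\mu w=0$, and (7) and (8) give (9) with a constant independent of $u$.

**(a)** Take $\psi_0=f_s$. By (9), $\|\Psi(t)-f_{s+t}\|^2\le2C_Ms^{-\delta}$ for all $t$. Since $\langle\phi,f_t\rangle\to0$, it suffices to choose $s$ large.

**(b)** Suppose $F(\Psi(t))\to1$. We first show that $[u]<\infty$.

Otherwise, subdividing intervals on which $|\int u|$ is large gives intervals $[t_n,t_n']$ of length tending to zero on which $\theta(t)=\int_{t_n}^tu$ satisfies $|\theta|\le1$ and $|\theta(t_n')|=1$. Local integrability of $u$ forces $t_n\to\infty$. Passing to a subsequence, we may assume $\theta(t_n')=\kappa$ for a fixed $\kappa\in\{\pm1\}$.

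For $w=e^{i\theta\mu}\phi$, the right side of (7) is $\langle iHw,\Psi\rangle$, which is uniformly bounded. Hence $|\langle e^{i\kappa\mu}\phi,\Psi(t_n')\rangle|\to1$. Since also $F(\Psi(t'_n))\to1$, the function $e^{i\kappa\mu}\phi$ is a multiple of $\phi$. By unique continuation, $\phi$ vanishes on no nonempty open set, so the continuous function $e^{i\kappa\mu}$ is constant. Then $\mu$ is constant, hence zero, a contradiction.

So (9) applies. As $\Psi(t)$ approaches a compact set and $f_t\rightharpoonup0$, letting $t\to\infty$ shows that $\psi_0$ belongs to one of the closed sets

$$Z_m=\{\psi\in\mathbb S:|\langle f_s,\psi\rangle|\le ms^{-\delta}\text{ for all }s\ge1\},\qquad m\in\mathbb N .$$

Each $Z_m$ has empty interior. Indeed, if $\psi\in Z_m$ and $0<\eta<1$, the normalization of $\psi+\eta f_s$ lies outside $Z_m$ for large $s$. Hence $\bigcup_mZ_m$ is meagre. ∎
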